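# The Korányi spherical maximal function: all endpoints, all dimensions, and arbitrary dilation sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact $L^p\to L^q$ type set of the local Korányi spherical maximal operator on $\mathbb H^n$ for every $n\ge1$. More generally, for every set of radii $E\subset[1,2]$ and all $1<p<q<\infty$, we give a necessary and sufficient condition for $L^p\to L^q$ boundedness, endpoints included.

## 1. Introduction

Let $n\ge1$, $d=2n+1$ and $p_*=d/(d-1)$. Give $\mathbb H^n=\mathbb R^{2n}\times\mathbb R$ the group law
$$(z,u)(\zeta,v)=(z+\zeta,\ u+v+\kappa\, z^{T}J\zeta),$$
where $J$ is the standard symplectic matrix and $0<\kappa\le2$ is fixed. Put
$$\varphi(z,u)=(|z|^4+u^2)^{1/2},\qquad \Sigma_s=\{\varphi=s\},$$
so that $\Sigma_{t^2}$ is the Korányi sphere of radius $t$. The value $\kappa=1/2$ is the normalization of [S], and $\kappa=2$ is the classical one.

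Let $\mu$ be the polar coordinate measure on $\Sigma_1$, and let $\mu_t$ be its image under $D_t(z,u)=(tz,t^2u)$. For nonempty $E\subset[1,2]$ define
$$M_Ef=\sup_{t\in E}|f*\mu_t|,\qquad M=M_{[1,2]}.$$
Bounds for $M_E$ are understood as a priori inequalities for $f\in C_c(\mathbb H^n)$.

### Known results

Let $\mathcal R$ be the closed quadrilateral with vertices
$$Q_1=(0,0),\quad Q_2=\Big(\frac{2n}{d},\frac{2n}{d}\Big),\quad Q_3=\Big(\frac{2n}{d},\frac1d\Big),\quad Q_4=\Big(\frac{nd}{2n^2+2n+2},\frac{n}{2n^2+2n+2}\Big).$$
The $L^p$ bounds for $p>p_*$ go back to Cowling [Co]. The best off-diagonal result I know of is due to Srivastava [S]. For $n\ge2$ she proved that $M:L^p\to L^q$ is bounded if $(1/p,1/q)$ is in the interior of $\mathcal R$, and unbounded if it is outside $\mathcal R$. She also proved restricted weak type bounds at $Q_2$ and $Q_3$. Her theorem does not cover the edges $Q_1Q_4$ and $Q_3Q_4$, the vertex $Q_4$, or the group $\mathbb H^1$.

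For Euclidean spheres and $E=[1,2]$, Lee and Zhao [LZ] recently proved the strong type bound at the corresponding vertex, using bilinear restriction for the cone. That theorem does not apply here: our operator is not a Euclidean convolution, and its cinematic curvature vanishes at the poles. General sets $E$ have been studied for Euclidean spheres [AHRS, BRS, RS] and for horizontal spheres of codimension two in $\mathbb H^n$ [RSS]. I know of no such results for Korányi spheres.

### New results

**Theorem 1.** *Let $n\ge1$ and $1\le p,q\le\infty$. Then $M:L^p\to L^q$ is bounded if and only if*
$$(1/p,1/q)\in\mathcal R\setminus[Q_2,Q_3].$$
*On $[Q_2,Q_3]$ the operator is of restricted weak type but not of weak type.*

In particular the strong type bound holds at $Q_4$. On $\mathbb H^1$ it reads $\|Mf\|_6\lesssim\|f\|_2$. The theorem also corrects a slip: the arXiv version of [S, Theorem 1.2] lists the open edge $(Q_2,Q_3)$ as strong type, but interpolation along this vertical edge gives only $L^{p,1}\to L^q$.

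Theorem 1 follows from a result for arbitrary $E$. Let $N(E,\delta)$ be the least number of intervals of length $\delta$ needed to cover $E$. Put
$$\alpha=\frac n2\Big(\frac q{p'}-1\Big),\qquad \sigma=d-\frac qp,\qquad \beta=\sigma+4\alpha=1+q\Big(2n-\frac dp\Big).$$

**Theorem 2.** *Let $n\ge1$, $\emptyset\ne E\subset[1,2]$ and $1<p<q<\infty$. The bounds $M_E:L^p\to L^q$ and $M_E:L^p\to L^{q,\infty}$ are each equivalent to the applicable condition below, required uniformly in $0<\delta\le1$.*

* **(A)** *If $q>p'$:* $\ N(E\cap I,\delta)\lesssim\delta^{-\sigma}(|I|/\delta)^\alpha$ *for all intervals $I$ with $\delta\le|I|\le1$.*
* **(B)** *If $q\le p'$ and $p\ne p_*$:* $\ N(E,\delta)\lesssim\delta^{-\beta}$.
* **(C)** *If $q\le p'$ and $p=p_*$:* $\ N(E,\delta)\lesssim\delta^{-1}(\log(2/\delta))^{-q/d}$.

No regularity of $E$ is assumed. On the diagonal, our estimates show that $M_E$ is bounded on $L^p$ for $p>1+\overline{\dim}_M E/(2n)$ and unbounded below this exponent. We do not decide the strong type at that one exponent for general $E$. Its Euclidean analogue is listed as an open problem in [RS].

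### Method and credits

We decompose in frequency and in distance to the poles. At an endpoint, a two-parameter family of pieces can all have comparable norms. We sum them by showing that their outputs are almost disjointly supported, and that the same holds for their adjoints. The main new estimates are the mixed-norm bounds of Lemma 5.2 and the trace argument in Proposition 4.1.

The decomposition at the poles and the prototype of the cap example in §6 come from [S]. The $TT^*$ argument with covering numbers follows [AHRS]. Conditions shaped like (A) and (C) occur for radial functions in [BRS, SWW]. Summation through a bilinear gain between scales is also used in [LZ], and Lemma 2.2 is in the spirit of Christ's passage from restricted weak type to strong type [Ch]. No estimate from these papers is assumed.

Throughout, $|x|$ is the Euclidean norm, $R$ is an arbitrarily large exponent, and $\varepsilon>0$ may change from line to line.

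## 2. A summation principle

Let $\mathcal A\subset\mathbb Z^2$ be finite. Constants in this section do not depend on $\mathcal A$. The first lemma is of a standard kind.

**Lemma 2.1.** *Let $1\le q<\infty$. If $\|G_aG_b\|_{q/2}\le2^{-\varepsilon|a-b|}c_ac_b$ for $a,b\in\mathcal A$, then $\|\sum_aG_a\|_q^q\lesssim\sum_ac_a^q$.*

*Proof.* Fix an integer $m\ge\max(q,2)$. With the convention $a_{m+1}=a_1$,
$$\Big|\sum_aG_a\Big|^q\le\Big(\sum_a|G_a|^{q/m}\Big)^m=\sum_{a_1,\dots,a_m}\prod_{i=1}^m|G_{a_i}G_{a_{i+1}}|^{q/(2m)}.$$
By Hölder's inequality and the arithmetic–geometric mean inequality, the integral of each product is at most
$$\Big(\frac1m\sum_ic_{a_i}^q\Big)\prod_i2^{-\varepsilon q|a_i-a_{i+1}|/(2m)}.$$
For the term containing $c_{a_i}^q$, sum first over the other $m-1$ indices. ∎

**Lemma 2.2.** *Let $1<p<q<\infty$, and let $j:\mathcal A\to\mathbb Z^2$ be any map. Suppose that linear operators $T_a$ satisfy*
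$$\|T_af\cdot T_bg\|_{q/2}\le2^{-\varepsilon|j(a)-j(b)|}\|f\|_p\|g\|_p,\tag{2.1}$$
$$\|T_a^*f\cdot T_b^*g\|_{p'/2}\le2^{-\varepsilon|a-b|}\|f\|_{q'}\|g\|_{q'}.\tag{2.2}$$
*Then for all $B_a\ge0$,*
$$\Big\|\sum_aB_aT_a\Big\|_{p\to q}\lesssim\sup_i\Big(\sum_{j(a)=i}B_a^{p'}\Big)^{1/p'}.$$

*Proof.* Let $\|g\|_{q'}=1$ and $c_a=\|T_a^*g\|_{p'}$. In each nonempty fibre $j^{-1}(i)$ choose $a_i$ maximizing $c_a$. By (2.1) and Lemma 2.1,
$$\Big\|\sum_iT_{a_i}f_i\Big\|_q^q\lesssim\sum_i\|f_i\|_p^q$$
for arbitrary $f_i$. By duality, $\sum_ic_{a_i}^{q'}\lesssim1$.

Let $\eta=q'/p'\in(0,1)$. A geometric mean of (2.2) and the Cauchy–Schwarz inequality gives
$$\|T_a^*g\cdot T_b^*g\|_{p'/2}\le2^{-(1-\eta)\varepsilon|a-b|}c_a^\eta c_b^\eta.$$
A second application of Lemma 2.1 yields
$$\Big\|\sum_aB_aT_a^*g\Big\|_{p'}^{p'}\lesssim\sum_aB_a^{p'}c_a^{q'}\le\Big(\sup_i\sum_{j(a)=i}B_a^{p'}\Big)\sum_ic_{a_i}^{q'}.\qquad∎$$

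## 3. Kernel estimates and decomposition

We use two standard forms of stationary phase [H, §7.7]. Let the real phase $\Phi$ and the amplitude $\chi$ range over bounded sets in $C^\infty$, with $\chi$ supported in a fixed compact set $\mathcal K\subset\mathbb R^m$. Let $\lambda\ge0$.

* **(O1)** If $|\nabla\Phi|\gtrsim1$ on $\mathcal K$, then $|\int e^{i\lambda\Phi}\chi|\lesssim(1+\lambda)^{-R}$.
* **(O2)** If $|\nabla\Phi|+|\det\Phi''|\gtrsim1$ on $\mathcal K$, then $|\int e^{i\lambda\Phi}\chi|\lesssim(1+\lambda)^{-m/2}$.

Let $\psi$ be a Schwartz function with $\hat\psi$ supported in $\{1/2\le|\tau|\le2\}$, and write $\psi_\delta=\delta^{-1}\psi(\cdot/\delta)$. Put $\gamma_s(z)=(s^2-|z|^4)^{1/2}$. For $0<\delta\le1$ and $s\in[1,4]$ we consider two kinds of kernels:
$$\text{local:}\quad\nu_s(x)=\chi(x)\,\psi_\delta(\varphi(x)-s),$$
$$\text{polar:}\quad\nu_s(z,u)=\chi(z/\theta)\,\psi_\delta(u-\gamma_s(z)).$$
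In the local case $\chi$ is smooth with small support. In the polar case $\chi$ is smooth and supported in $\{1/2\le|\eta|\le2\}$, and $\theta>0$ is small. All estimates are uniform for $\chi$ in bounded subsets of $C^\infty$.

Since $f*\nu(x)=\int f(y)\nu(y^{-1}x)\,dy$, convolution with $\nu_s$ composed with the adjoint of convolution with $\nu_{s'}$ has kernel $K_{s,s'}(y^{-1}x)$, where
$$K_{s,s'}(\xi)=\int\nu_s(\omega\xi)\,\overline{\nu_{s'}(\omega)}\,d\omega.$$

### Local kernels

Put $\Xi(\omega)=\nabla_\xi\,\varphi(\omega\xi)|_{\xi=0}$.

**Lemma 3.1.** *For a unit vector $e\in\mathbb R^d$, regard $\Phi_e=e\cdot\Xi$ as a function on $\Sigma_r$ in local coordinates. Then $|\Phi_e|+|\nabla\Phi_e|>0$ everywhere, and $|\nabla\Phi_e|+|\det\Phi_e''|>0$ away from the poles $(0,\pm r)$.*

*Proof.* Since $\Xi(D_t\omega)=t^2D_{1/t}\Xi(\omega)$, we may take $r=1$. On $\Sigma_1$,
$$\Xi(\zeta,v)=(2|\zeta|^2\zeta-\kappa vJ\zeta,\ v).$$
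At the poles, $\Xi=(0,\pm1)$ and $\partial_\zeta\Xi=(\mp\kappa J,0)$. These span $\mathbb R^d$, which proves the first claim there.

For $|v|<1$ put $P_1(v)=\sqrt{1-v^2}=|\zeta|^2$ and $P_2(v)=4-(4-\kappa^2)v^2$. The matrix $2|\zeta|^2\,\mathrm{Id}-\kappa vJ$ is $P_2^{1/2}$ times an orthogonal matrix depending smoothly on $v$. So $\Xi$ maps $\Sigma_1$ minus the poles diffeomorphically onto the hypersurface of revolution
$$\{(w,v):|w|=\Theta(v),\ |v|<1\},\qquad\Theta=(P_1P_2)^{1/2}.$$
Since $P_1''<0$ and $P_2''\le0$,
$$\frac{\Theta''}\Theta=\frac12\Big(\frac{P_1''}{P_1}+\frac{P_2''}{P_2}\Big)-\frac14\Big(\frac{P_1'}{P_1}-\frac{P_2'}{P_2}\Big)^2<0.$$
The hypersurface therefore has nonzero Gaussian curvature, which is the second claim. As $\Theta$ is even and concave, $\Theta-v\Theta'>0$. Hence no tangent plane passes through the origin, which is the first claim. ∎

**Lemma 3.2.** *Each $\omega_0$ with $1\le\varphi(\omega_0)\le4$ is the centre of a Euclidean ball $\mathcal U\subset\{1/2<\varphi<5\}$ such that local kernels with $\chi\in C_c^\infty(\mathcal U)$ satisfy:*

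1. $|K_{s,s}(\xi)|\lesssim\delta^{-1}(1+|\xi|/\delta)^{-R}$.
2. $|K_{s,s'}(y^{-1}x)|\lesssim\delta^{-1}(1+|x-y|/\delta)^{-R}$ *if $x,y\in\mathcal U$ and $\varphi(x)=\varphi(y)$.*
3. $|K_{s,s'}(\xi)|\lesssim\delta^{-1}(1+|s-s'|/\delta)^{-n}$ *if $\omega_0$ is not on the axis $z=0$.*

*Proof.* Choose coordinates $\omega=\omega(r,\eta)$ near $\omega_0$ with $r=\varphi(\omega)$ and $\eta\in\mathbb R^{2n}$. Then
$$K_{s,s'}(\xi)=\delta^{-1}\int\overline{\psi_\delta(r-s')}\,\mathcal I(r)\,dr,$$
$$\mathcal I(r)=\iint e^{i\tau(r-s+\Psi(\eta))/\delta}\,\hat\psi(\tau)\,\tilde\chi(r,\eta,\xi)\,d\tau\,d\eta,$$
where $\tilde\chi$ is a smooth amplitude and
$$\Psi(\eta)=\varphi(\omega\xi)-\varphi(\omega)=\xi\cdot\Xi(\omega)+O(|\xi|^2)\quad\text{in }C^\infty.$$
The amplitude vanishes unless $|\xi|\lesssim\operatorname{diam}\mathcal U$. By Lemma 3.1 and compactness,
$$|\Psi|+|\nabla_\eta\Psi|\approx|\xi|,\tag{3.1}$$
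uniformly for all sufficiently small $\mathcal U$.

(1) If $|r-s|\le c|\xi|$ with $c$ small, then (3.1) and (O1) in $(\tau,\eta)$ give $|\mathcal I|\lesssim(1+|\xi|/\delta)^{-R}$. Otherwise we use $|\mathcal I|\lesssim1$. In both cases
$$|\mathcal I|\lesssim(1+|r-s|/\delta)^R(1+|\xi|/\delta)^{-R}.$$
Now integrate in $r$ with $s'=s$.

(2) Let $\xi=y^{-1}x$, so that $|\xi|\approx|x-y|$. The function $\omega\mapsto\varphi(\omega\xi)-\varphi(\omega)$ vanishes at $\omega=y$ and has gradient $O(|\xi|)$. Thus $|\Psi|\lesssim|\xi|\operatorname{diam}\mathcal U$. For small $\mathcal U$, (3.1) forces $|\nabla_\eta\Psi|\gtrsim|\xi|$. Apply (O1) in $\eta$.

(3) For small $\mathcal U$, Lemma 3.1 lets us apply (O2) to $\Psi/|\xi|$, so $|\mathcal I|\lesssim(1+|\xi|/\delta)^{-n}$. If $|r-s|\ge C|\xi|$ with $C$ large, integrating first in $\tau$ gives $|\mathcal I|\lesssim(1+|r-s|/\delta)^{-R}$. So $|\mathcal I|\lesssim(1+|r-s|/\delta)^{-n}$ in all cases. Integrate in $r$. ∎

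### Polar kernels

Define
$$h=\theta^n\delta^{-1/2},\qquad\rho=\delta/\theta,\qquad L=\delta/\theta^4.\tag{3.2}$$

**Lemma 3.3.** *There is $\theta_0=2^{-\ell_0}$ such that the following holds for polar kernels with $0<\theta\le\theta_0$. With $Z=z/\rho$, $S=(s-s')/L$ and $U=(u-s+s')/\delta$,*
$$|K_{s,s'}(z,u)|\lesssim h^2(1+|Z|+|S|)^{-n},\tag{3.3}$$
$$|K_{s,s'}(z,u)|\lesssim h^2(1+|Z|+|S|+|U|)^{-R}\quad\text{if }Z=0\text{ or }S=0.\tag{3.4}$$

*Proof.* The kernel vanishes unless $|z|\le4\theta$. Write $\gamma_s(\theta\eta)=s-\theta^4\Gamma(s,\eta)$. For $\theta\le1/10$,
$$\Gamma(s,\eta)=\frac{|\eta|^4}{2s}+O(\theta^4)\quad\text{in }C^\infty([1,4]\times\{|\eta|\le7\}).$$
In the definition of $K_{s,s'}$ put $\omega=(\theta\eta,v)$ and use Plancherel's theorem in $v$. This gives
$$K_{s,s'}(z,u)=\frac{h^2}{2\pi}\iint e^{i\tau(U+\Phi(\eta))}|\hat\psi(\tau)|^2\chi(\eta+z/\theta)\overline{\chi(\eta)}\,d\tau\,d\eta,$$
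where
$$\Phi(\eta)=\kappa\,\eta^TJZ+\delta^{-1}\theta^4\big(\Gamma(s,\eta+z/\theta)-\Gamma(s',\eta)\big).$$
Let $\lambda=|Z|+|S|$. If $\lambda=0$, then $\Phi=0$ and both claims are immediate. Otherwise, since $\delta^{-1}\theta^3|z|=\theta^2|Z|$,
$$\Phi=\Phi_0+O(\theta^2\lambda)\ \text{ in }C^\infty,\qquad\Phi_0(\eta)=\kappa\,\eta^TJZ-\frac{S|\eta|^4}{2ss'}.$$

The functions $\Phi_0/\lambda$ lie in a compact family. On $1/2\le|\eta|\le2$, each has a definite Hessian if $S\ne0$, and a nonvanishing gradient if $S=0$ or $Z=0$. So for small $\theta_0$, (O2) applies to $\Phi/\lambda$. This gives (3.3).

If $S=0$ or $Z=0$, then $|\nabla\Phi|\gtrsim\lambda$ and $|\Phi|\lesssim\lambda$. Hence $|U+\Phi|+|\nabla\Phi|\gtrsim|U|+\lambda$, and (O1) in $(\tau,\eta)$ gives (3.4). ∎

### An $L^2$ bound

For both kinds of kernel, Lemma 3.2(1) or (3.4) gives $\|K_{s,s}\|_1\lesssim\delta^{2n}$. Hence $\|f*\nu_s\|_2\lesssim\delta^n\|f\|_2$. The kernel $\delta\,\partial_s\nu_s$ has the same form as $\nu_s$. Applying the fundamental theorem of calculus on intervals of length $\delta$, we obtain for every $F'\subset[1,4]$
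$$\Big\|\sup_{s\in F'}|f*\nu_s|\Big\|_2\lesssim\delta^nN(F',\delta)^{1/2}\|f\|_2.\tag{3.5}$$

### Reduction to the pieces

Let $F=\{t^2:t\in E\}$. Each of (A), (B), (C) holds for $E$ if and only if it holds for $F$. For the upper bounds we may assume that $f\ge0$. We may also assume that $F$ is finite, because our estimates depend on $F$ only through the constants in these conditions.

Polar coordinates give $\mu_{\sqrt s}=2s^{-n}\delta_0(\varphi-s)$, where $\delta_0$ is the Dirac mass on $\mathbb R$. Choose a Schwartz function $\psi^0$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes off $[-2,2]$. With $\psi=\psi^0-\frac12\psi^0(\cdot/2)$ we have
$$\delta_0=\psi^0+\sum_{k\ge1}\psi_{2^{-k}},$$
with weak convergence as measures. We use two decompositions.

**First decomposition.** Take a finite nonnegative partition of unity on $\{1\le\varphi\le4\}$, subordinate to the balls of Lemma 3.2, and expand $\delta_0$. This produces finitely many families of local kernels with $\delta=2^{-k}$.

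**Second decomposition.** Do the same only on the part where $|z|\ge\theta_0$, using balls centred off the axis. The rest of $\mu_{\sqrt s}$ is dominated by a multiple of
$$\sum_\pm\chi_0(z/\theta_0)\,\delta_0(u\mp\gamma_s(z)),$$
where $\chi_0\ge0$ is smooth and radial, equals $1$ for $|z|\le1$, and vanishes for $|z|\ge2$. The automorphism $(z_1,z_2,u)\mapsto(z_1,-z_2,-u)$, with $z_i\in\mathbb R^n$, interchanges the two terms, so we keep only the upper sign. Expand $\delta_0$, and for $z\ne0$ write
$$\chi_0(z/\theta_0)=\sum_{\ell\ge\ell_0}\chi(2^\ell z),\qquad\chi=\chi_0-\chi_0(2\,\cdot).$$
This produces one family of polar kernels, with $\delta=2^{-k}$ and $\theta=2^{-\ell}$.

The terms containing $\psi^0$ are dominated by convolution with a fixed function in $L^1\cap L^\infty$. They are therefore bounded from $L^p$ to $L^q$ whenever $p\le q$.

We treat each remaining family $\{\nu_s^a\}$ separately. Fix a measurable function $s:\mathbb H^n\to F$ and set
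$$T_af(x)=f*\nu^a_{s(x)}(x).$$
By Fatou's lemma it suffices to bound finite sums $\sum_aT_a$ uniformly.

## 4. Sufficiency when $q\le p'$

We use the first decomposition, so $a=k$. Let $V_k>0$ be any numbers with $2^{-k}N(F,2^{-k})\lesssim V_k$. The function $w_k(r)=\sup_{s\in F}|\psi_{2^{-k}}(r-s)|$ satisfies
$$\|w_k\|_\infty\lesssim2^k,\qquad\|w_k\|_1\lesssim N(F,2^{-k})\lesssim2^kV_k.$$
These bound $T_k$ from $L^1$ to $L^\infty$ and from $L^1$ to $L^1$, respectively. Interpolating with (3.5) gives
$$\|T_k\|_{p\to q}\lesssim B_k(p,q):=2^{-k(2n-d/p)}V_k^{1/q},\qquad1\le p\le q\le p'.\tag{4.1}$$

**Proposition 4.1.** *Let $1<p<q\le p'$ and $B_k=B_k(p,q)$. Then*
$$\|T_kf\cdot T_lg\|_{q/2}\lesssim\min\Big(\frac{V_k}{V_l},\frac{V_l}{V_k}\Big)^\varepsilon B_kB_l\|f\|_p\|g\|_p,$$
$$\|T_k^*f\cdot T_l^*g\|_{p'/2}\lesssim2^{-\varepsilon|k-l|}B_kB_l\|f\|_{q'}\|g\|_{q'}.$$

*Proof.* If $q<p'$, use Hölder's inequality and (4.1). For the first estimate replace $1/q$ by $1/q\pm\varepsilon$ in the two factors. For the second, perturb $1/p$ in the same way.

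Now let $q=p'$. We claim that
$$\|T_kf\cdot T_lg\|_2\lesssim(V_k/V_l)^{1/2}B_k(1,\infty)B_l(2,2)\|f\|_1\|g\|_2,\tag{4.2}$$
$$\|T_k^*f\cdot T_l^*g\|_2\lesssim2^{(l-k)/2}B_k(1,\infty)B_l(2,2)\|f\|_1\|g\|_2.\tag{4.3}$$
Hölder's inequality and (4.1) give the corresponding bounds, without the extra factor, for
$$L^1\times L^1\to L^\infty,\qquad L^2\times L^1\to L^2,\qquad L^2\times L^2\to L^1.$$
Apply the Riesz–Thorin theorem in $f$ and then in $g$. Since $1<p<2$, a positive power of the extra factor survives. The proposition then follows by symmetry in $k$ and $l$.

*Proof of (4.2).* Write $d\mathcal H$ for surface measure. For $1/2\le r\le5$ we have
$$\int_{\Sigma_r\cap\mathcal U}\sup_{s\in F}|g*\nu_s^l|^2\,d\mathcal H\lesssim2^{-l(2n-1)}\|g\|_2^2.\tag{4.4}$$
Indeed, linearize the supremum. By Lemma 3.2(2), the $TT^*$ kernel on the $2n$-dimensional surface $\Sigma_r\cap\mathcal U$ is $O(2^l(1+2^l|x-y|)^{-R})$, and Schur's test gives (4.4).

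By the coarea formula and (4.4), applied to left translates of $g$,
$$\begin{aligned}\int|T_kf||T_lg|^2&\lesssim\int|f(y)|\int_{\mathcal U}w_k(\varphi(\omega))\sup_{s\in F}|g*\nu_s^l(y\omega)|^2\,d\omega\,dy\\&\lesssim2^kV_k\,2^{-l(2n-1)}\|f\|_1\|g\|_2^2.\end{aligned}$$
Multiplying by $\|T_kf\|_\infty\lesssim2^k\|f\|_1$ gives (4.2).

*Proof of (4.3).* For fixed $x$ let
$$H_x(\omega)=T_l^*g(x\omega^{-1})=\int\overline{\nu^l_{s(y)}(\omega x^{-1}y)}\,g(y)\,dy.$$
Let $Y_1,\dots,Y_d$ be a basis of right-invariant vector fields. Each $2^{-l}Y_i\nu_s^l$ is a sum of two local kernels. So (3.5) gives
$$\|H_x\|_2+2^{-l}\sum_i\|Y_iH_x\|_2\lesssim B_l(2,2)\|g\|_2.$$
On bounded sets, $\sum_i|Y_iH|\approx|\nabla H|$. The elementary trace inequality therefore gives, for $1/2\le r\le5$,
$$\int_{\Sigma_r}|H_x|^2d\mathcal H\lesssim2^l\|H_x\|_2^2+2^{-l}\sum_i\|Y_iH_x\|_2^2\lesssim2^lB_l(2,2)^2\|g\|_2^2.$$
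Using the coarea formula again,
$$\int|T_k^*f||T_l^*g|^2\le\int|f(x)|\int|\nu^k_{s(x)}(\omega)||H_x(\omega)|^2\,d\omega\,dx\lesssim2^lB_l(2,2)^2\|f\|_1\|g\|_2^2.$$
Multiplying by $\|T_k^*f\|_\infty\lesssim2^k\|f\|_1$ gives (4.3). ∎

**Sufficiency of (B) and (C).** There are three cases.

* If $p>p_*$, take $V_k=1$ and sum (4.1). This also proves that $M$ is bounded on $L^p$ for $p_*<p\le2$, and hence for all $p>p_*$.
* If $p<p_*$, then $\beta<1$. By (B) we may take $V_k=2^{-k(1-\beta)}$, so that $B_k=1$. Apply Proposition 4.1 and Lemma 2.2 with $j(k)=k$.
* If $p=p_*$, then $p'=d$. By (C) we may take $V_k=k^{-q/d}$, so that $B_k^{p'}=1/k$. Apply Proposition 4.1 and Lemma 2.2 to the operators $T_k/B_k$, with $j(k)=\lfloor\log_2k\rfloor$. The required bound holds because $\sum_{2^i\le k<2^{i+1}}1/k\le1$.

## 5. Sufficiency when $q>p'$

Assume (A). Here $\alpha>0$, and taking $|I|=\delta$ in (A) shows that $\sigma\ge0$. Until the last paragraph of this section we also assume $p\le2$.

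We use the second decomposition, with $a=(k,\ell)$, $\delta=2^{-k}$ and $\theta=2^{-\ell}$. For a local family we set $\ell=0$ and $\theta=1$. In addition to (3.2), define
$$X=\theta^{2n}\delta,\qquad V=\delta^{1-\sigma}\theta^{-4\alpha},\qquad W=\rho^{2n}V=\delta^{q/p}\theta^{-2nq/p'}.$$
We attach a subscript $a$ to these quantities when needed. They satisfy
$$h=\delta^{-1}X^{1/2},\qquad\delta^{-1}X^{1/p'}W^{1/q}=1.\tag{5.1}$$
Since $\alpha>0$, condition (A) extends to long intervals and becomes
$$\delta N(F\cap I,\delta)\lesssim V(|I|/L)^\alpha\qquad\text{whenever }|I|\ge\delta.\tag{5.2}$$
Let $\mathcal D(t)$ denote the partition of $\mathbb R$ into the intervals $[it,(i+1)t)$, $i\in\mathbb Z$.

**Lemma 5.1.** *If $1+q/p'<q_0<\infty$, then $\|T_a\|_{2\to q_0}\lesssim hW^{1/q_0}$.*

*Proof.* Let $\Pi_I$ be multiplication by the indicator of $\{x:s(x)\in I\}$. For $m\ge0$ put
$$\mathcal S_m=\sum\Pi_IT_aT_a^*\Pi_{I'},$$
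where the sum is over equal or adjacent $I,I'\in\mathcal D(2^mL)$. Put $\mathcal S_{-1}=0$. For large $m$ we have $\mathcal S_m=T_aT_a^*$.

By (3.5) and (5.2),
$$\|\mathcal S_m\|_{2\to2}\le3\sup_I\|\Pi_IT_a\|_{2\to2}^2\lesssim\delta^{2n-1}V2^{m\alpha}=h^2W2^{m\alpha}.$$
For $m\ge1$, the kernel of $\mathcal S_m-\mathcal S_{m-1}$ is that of $T_aT_a^*$ restricted to a set where $|s(x)-s(y)|\ge2^{m-1}L$. So Lemma 3.2(3) or (3.3) gives, for all $m\ge0$,
$$\|\mathcal S_m-\mathcal S_{m-1}\|_{1\to\infty}\lesssim h^22^{-mn}.$$
By interpolation,
$$\|\mathcal S_m-\mathcal S_{m-1}\|_{q_0'\to q_0}\lesssim h^2W^{2/q_0}\,2^{m(2\alpha-n(q_0-2))/q_0}.$$
This is summable in $m$, because $q_0>1+q/p'=2+2\alpha/n$. ∎

Lemma 5.1 detects only the measure scale $W$, which many polar pieces share. The next lemma detects the horizontal scale $\rho$ and the vertical scale $L$ separately.

**Lemma 5.2.** *For a polar kernel and $\|f\|_2=1$, put $G=h^{-1}\sup_{s\in F}|f*\nu_s|$. Let $\alpha_1=\min(\alpha,1)$. Then $G\lesssim1$ and*
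$$\int_{\mathbb R^{2n}}\sup_uG(z,u)^6\,dz\lesssim\rho^{2n}.\tag{5.3}$$
*Moreover, uniformly in $z$,*
$$\sum_{I\in\mathcal D(L)}\sup_{u\in I}G(z,u)^2\lesssim1,\tag{5.4}$$
$$\int_IG(z,u)^2\,du\lesssim V(|I|/L)^{\alpha_1}\quad\text{for every interval }I\text{ with }|I|\le L.\tag{5.5}$$

*Proof.* The bound $G\lesssim1$ follows from $\|\nu_s\|_2\lesssim h$. For the other three we linearize the suprema and use $TT^*$.

For (5.3), choose $u$ and $s$ as functions of $z$. By (3.3), the $TT^*$ kernel on $\mathbb R^{2n}$ is $O((1+|z-z'|/\rho)^{-n})$. This convolution kernel has $L^3$ norm $O(\rho^{2n/3})$. Young's inequality bounds $TT^*:L^{6/5}\to L^6$ by the same quantity, which gives (5.3).

Now fix $z$ and choose $s=s(u)$. Since $(z,u')^{-1}(z,u)=(0,u-u')$, estimate (3.4) bounds the $TT^*$ kernel by a multiple of
$$\Big(1+\frac{|s(u)-s(u')|}L+\frac{|u-u'-s(u)+s(u')|}\delta\Big)^{-R}.\tag{5.6}$$
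As $\delta\le L$, this is at most $(1+|u-u'|/L)^{-R}$. Selecting one point from each $I\in\mathcal D(L)$ and applying Schur's test gives (5.4).

For (5.5), first suppose $|I|\ge\delta$. Bound (5.6) by
$$\big(1+\operatorname{dist}(u-u'+s(u'),F)/\delta\big)^{-R}.$$
For any translate $I'$ of $I$ and any $i\ge0$, (5.2) gives
$$|\{v\in I':\operatorname{dist}(v,F)\le2^i\delta\}|\lesssim2^{i(1+\alpha)}V(|I|/L)^\alpha.$$
Take $R>1+\alpha$. Then for each $u'$, the integral of (5.6) over $u\in I$ is $O(V(|I|/L)^\alpha)$. Since (5.6) is symmetric, Schur's test gives (5.5).

If $|I|<\delta$, use $G\lesssim1$ and
$$|I|\le\delta(|I|/\delta)^{\alpha_1}\le V(|I|/L)^{\alpha_1}.$$
The last inequality holds because $V=\delta^{1-\sigma}(L/\delta)^\alpha$ and $\sigma\ge0$. ∎

**Proposition 5.3.** *If $1+q/p'<q_0<\infty$, then within each family*
$$\|T_af\cdot T_bg\|_{q_0/2}\lesssim2^{-\varepsilon|a-b|}h_ah_b(W_aW_b)^{1/q_0}\|f\|_2\|g\|_2.$$

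*Proof.* For a local family, $W_a=2^{-kq/p}$. Apply Hölder's inequality and Lemma 5.1, with $1/q_0$ replaced by $1/q_0\pm\varepsilon$ in the two factors.

For the polar family, let $\|f\|_2=\|g\|_2=1$. Let $G_a$ and $G_b$ be the functions of Lemma 5.2 associated with $f$ and $g$, and put $H=G_aG_b\lesssim1$. By symmetry assume $L_a\le L_b$.

Partition the $u$-axis by $\mathcal D(L_a)$. Estimates (5.4) and (5.5) give
$$\int G_a^4\,du\lesssim V_a,\qquad\int G_a^2G_b^2\,du\lesssim V_b(L_a/L_b)^{\alpha_1}.$$
Each of these integrals controls $\int H^4du$. Taking the geometric mean,
$$\sup_z\int H^4\,du\lesssim(V_aV_b)^{1/2}(L_a/L_b)^{\alpha_1/2}.$$
By (5.3), also $\int\sup_uH^6\,dz\lesssim\min(\rho_a,\rho_b)^{2n}$. Multiplying these two bounds gives
$$\int H^{10}\lesssim(W_aW_b)^{1/2}\min\Big(\frac{\rho_a}{\rho_b},\frac{\rho_b}{\rho_a}\Big)^n\Big(\frac{L_a}{L_b}\Big)^{\alpha_1/2}\lesssim2^{-\varepsilon|a-b|}(W_aW_b)^{1/2}.$$
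The last step holds because the linear map
$$(k,\ell)\mapsto(\log_2\rho,\log_2L)=(\ell-k,\ 4\ell-k)$$
is invertible. Since $H\lesssim1$, the same bound holds for $\int H^m$ with any $m\ge10$.

Choose $q_1$ with $1+q/p'<q_1<q_0$. Lemma 5.1 is uniform in the choice of $s(\cdot)$, so the Cauchy–Schwarz inequality gives
$$\int H^{q_1/2}\lesssim(W_aW_b)^{1/2}.$$
Hölder's inequality between the exponents $q_1/2$ and $\max(10,q_0)$ completes the proof. ∎

**Sufficiency of (A) for $p\le2$.** Since $q>p'$, we can choose $q_0$ with
$$1+q/p'<q_0<2q/p'.$$
Put $\vartheta=q_0/q$, so that $\vartheta<2/p'\le1$. Define $p_1$ by
$$\frac1{p'}=\frac\vartheta2+\frac{1-\vartheta}{p_1'}.$$
Then $2\le p_1'<\infty$. We verify the hypotheses of Lemma 2.2, up to constants, with $j(a)=a$.

We have $\|T_a\|_{p_1\to\infty}\le\sup_s\|\nu_s^a\|_{p_1'}\lesssim\delta_a^{-1}X_a^{1/p_1'}$. Interpolate the resulting $L^{p_1}\times L^{p_1}\to L^\infty$ bound with Proposition 5.3, using the bilinear Riesz–Thorin theorem. By (5.1),
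$$(hW^{1/q_0})^\vartheta(\delta^{-1}X^{1/p_1'})^{1-\vartheta}=\delta^{-1}X^{1/p'}W^{1/q}=1.\tag{5.7}$$
This proves (2.1).

For the adjoints, fix $x=(z,u)$ and consider $\delta|\nu_s(y^{-1}x)|$ as a function of $y=(w,v)$. It is $O(1)$. For a local kernel its integral is $O(\delta)$. For a polar kernel it is supported where $|w-z|\le2\theta$, and its integral in $v$ is $O(\delta)$ for every $w$. So in either case, uniformly in $x,x',s,s'$,
$$\begin{aligned}\int\big|\delta_a\nu^a_s(y^{-1}x)\,\delta_b\nu^b_{s'}(y^{-1}x')\big|^{p_1'/2}dy&\lesssim\min(\theta_a,\theta_b)^{2n}\min(\delta_a,\delta_b)\\&\le2^{-|a-b|/2}(X_aX_b)^{1/2}.\end{aligned}$$
Minkowski's integral inequality now yields
$$\|T_a^*f\cdot T_b^*g\|_{p_1'/2}\lesssim2^{-\varepsilon|a-b|}(\delta_a\delta_b)^{-1}(X_aX_b)^{1/p_1'}\|f\|_1\|g\|_1.$$
Lemma 5.1 and duality give
$$\|T_a^*f\cdot T_b^*g\|_1\lesssim h_ah_b(W_aW_b)^{1/q_0}\|f\|_{q_0'}\|g\|_{q_0'}.$$
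Interpolating these two bounds and using (5.7) proves (2.2). Lemma 2.2 with $B_a=1$ then gives $\|\sum_aT_a\|_{p\to q}\lesssim1$.

**Sufficiency of (A) for $p>2$.** The inequality $\sigma\ge0$ says that $q\le dp$. At the exponents $(2,2d)$ we have $\sigma=0$ and $\alpha=n^2\ge1$, so $[1,2]$ satisfies (A) there. Hence $M:L^2\to L^{2d}$ is bounded. Interpolating with the $L^2$ and $L^\infty$ bounds shows that $M$, and so $M_E$, maps $L^p$ to $L^q$ whenever $2\le p\le q\le dp$.

## 6. Necessity, and the proof of Theorem 1

Assume that $M_E:L^p\to L^{q,\infty}$ is bounded, with $1\le p,q<\infty$. By monotone convergence we may test on positive combinations of indicators of bounded open sets.

**Balls.** Let $\delta\le1/2$, and let $f_\delta$ be the indicator of $\{|x|<C\delta\}$ with $C$ large. If $s\in F$ and $|\varphi(x)-s|\le\delta$, then $f_\delta*\mu_{\sqrt s}(x)\gtrsim\delta^{2n}$. Such $x$ fill a set of measure $\approx\delta N(F,\delta)$. Therefore
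$$\delta^{2n}(\delta N(F,\delta))^{1/q}\lesssim\delta^{d/p},$$
which is (B).

**Stein's example** [St]. Let $p=p_*$ and $f=\sum_{k=1}^m2^{2nk}f_{2^{-k}}$. Then $\|f\|_p\lesssim m^{1/p}$. Also $M_Ef(x)\gtrsim m$ whenever $\operatorname{dist}(\varphi(x),F)\le2^{-m}$. Hence
$$2^{-m}N(F,2^{-m})\lesssim m^{-q/p'}=m^{-q/d},$$
which is (C).

**Polar caps.** Let $\delta\le|I|\le1$ and $s_0\in F\cap I$. Put $\theta=\frac14(\delta/|I|)^{1/4}$ and
$$\Omega=\{(w,v):|w|<2\theta,\ |v+\gamma_{s_0}(w)|<C\delta\},$$
so that $|\Omega|\approx\theta^{2n}\delta$. Let $s\in F\cap I$, and let $x=(z,u)$ satisfy
$$|z|\le\frac\delta{32\theta},\qquad|u-(s-s_0)|\le\delta.$$
Since $\delta\le16\theta^2$, we have $|z|\le\theta/2$.

For $\omega=(\zeta,\gamma_s(\zeta))$ with $|\zeta|\le\theta$, write $x\omega^{-1}=(w,v)$. Then $w=z-\zeta$ has $|w|<2\theta$, and
$$\begin{aligned}v+\gamma_{s_0}(w)&=u-\gamma_s(\zeta)-\kappa z^TJ\zeta+\gamma_{s_0}(\zeta-z)\\&=O(\delta+\theta^4|I|+\theta|z|)=O(\delta).\end{aligned}$$
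Here we used $|\partial_s\gamma_s-1|\lesssim\theta^4$ and $|\nabla\gamma_s|\lesssim\theta^3$ on $\{|\zeta|\le2\theta\}$. So $x\omega^{-1}\in\Omega$ if $C$ is large.

It follows that $M_E\mathbf 1_\Omega\gtrsim\theta^{2n}$ on a set of measure $\gtrsim(\delta/\theta)^{2n}\delta N(F\cap I,\delta)$. The weak type bound gives
$$N(F\cap I,\delta)\lesssim\delta^{q/p-d}\,\theta^{-2n(q/p'-1)}=\delta^{-\sigma}\theta^{-4\alpha},$$
which is (A). This completes the proof of Theorem 2. ∎

**Proof of Theorem 1.** Sums of widely separated left translates show that $p\le q$ is necessary. The cap example with $|I|=\delta\to0$ excludes $p<q=\infty$. The ball example excludes $p<p_*$. At $p=p_*$, Stein's example excludes weak type for every finite $q$. The diagonal $p=q>p_*$ was treated in §4.

For $1<p<q<\infty$, apply Theorem 2 with $E=[1,2]$. Condition (A) holds exactly when $\sigma\ge0$ and $\alpha+\sigma\ge1$. Condition (B) holds exactly when $\beta>1$, that is, when $p>p_*$. Condition (C) never holds.

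Recall that $\beta=\sigma+4\alpha$. If $\alpha>0$, then $\alpha+\sigma\ge1$ implies $\beta>1$. If $\alpha\le0$, then $\beta>1$ implies $\sigma\ge\alpha+\sigma>1$. So in both cases $M$ is bounded if and only if
$$\sigma\ge0,\qquad\alpha+\sigma\ge1,\qquad\beta>1.$$
The boundary lines of these three conditions are $Q_1Q_4$, $Q_3Q_4$ and $Q_2Q_3$. This proves the first assertion.

It remains to prove the restricted weak type bound at a point $P\in[Q_2,Q_3]$. We use Bourgain's interpolation lemma (see [CSWW]). It states that if $\|T_k\|\lesssim2^{ka_0}$ at one pair of Lebesgue exponents and $\|T_k\|\lesssim2^{-ka_1}$ at another, with $a_0,a_1>0$, then $\sum_kT_k$ is of restricted weak type at the intermediate pair where the interpolated power of $2^k$ vanishes.

Take $V_k=1$ in (4.1), and follow the line from $(1/2,1/2)$ through $P$ to the edge $1/p=1$. The bound (4.1) decays geometrically in $k$ at the first end, equals $1$ at $P$, and grows geometrically at the other end. So the lemma applies. ∎

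## References

[AHRS] T. Anderson, K. Hughes, J. Roos, A. Seeger, *$L^p\to L^q$ bounds for spherical maximal operators*, Math. Z. 297 (2021).

[BRS] D. Beltran, J. Roos, A. Seeger, *Spherical maximal operators with fractal sets of dilations on radial functions*, arXiv:2412.09390.

[CSWW] A. Carbery, A. Seeger, S. Wainger, J. Wright, *Classes of singular integral operators along variable lines*, J. Geom. Anal. 9 (1999).

[Ch] M. Christ, *Quasiextremals for a Radon-like transform*, arXiv:1106.0722.

[Co] M. Cowling, *On Littlewood–Paley–Stein theory*, Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981).

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.

[LZ] S. Lee, S. Zhao, *The strong type endpoint estimate for the local spherical maximal function*, arXiv:2610.27803.

[RS] J. Roos, A. Seeger, *Problems on spherical maximal functions*, arXiv:2511.11283.

[RSS] J. Roos, A. Seeger, R. Srivastava, *Spherical maximal operators on Heisenberg groups: Restricted dilation sets*, arXiv:2208.02774.

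[S] R. Srivastava, *On the Korányi spherical maximal function on Heisenberg groups*, arXiv:2204.00695.

[St] E. M. Stein, *Maximal functions: spherical means*, Proc. Nat. Acad. Sci. U.S.A. 73 (1976).

[SWW] A. Seeger, S. Wainger, J. Wright, *Spherical maximal operators on radial functions*, Math. Nachr. 187 (1997).
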